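\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defeq}{:\equiv}
\newcommand{\sh}[1]{\llbracket #1\rrbracket}
\newcommand{\cell}[1]{\langle #1\rangle}
\newcommand{\an}{\trianglelefteq}
\newcommand{\Lin}{\mathsf{Lin}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\id}{id}

\title{Triangulation in homotopy type theory,\\ with a classification of inner anodyne shape inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

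\begin{abstract}
De Jong, Kraus and Ljungstr\"om proved that Segal types have unique fillers for all inner horns, in homotopy type theory with an interval that is a bounded distributive lattice. We determine all inclusions of Riehl--Shulman shapes for which this conclusion is provable. They are exactly those whose associated inclusion of simplicial sets is a categorical equivalence. For Segal fibrations in place of Segal types, they are exactly those whose associated inclusion is inner anodyne in the classical sense. Neither distributivity nor totality of the interval is needed.

The key step is a triangulation theorem: over any bounded lattice, a Segal type cannot distinguish a shape from the union of its simplices. For subshapes of simplices, and so for inner horns, a semilattice is enough. Countermodels show that a semilattice does not suffice for the square and that a poset does not suffice for any higher horn. We deduce that provable inner anodyneness is undecidable, and that Segal objects in Dedekind cubical spaces are automatically simplicial.
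\end{abstract}

\section{Introduction}

In the \emph{simplicial type theory} of Riehl and Shulman~\cite{RS}, a diagram in a type $X$ is a function into $X$ from a \emph{shape}. A shape is a subset of a power of an ordered interval $I$, cut out by inequalities using conjunction and disjunction. The basic examples are
\[
\Lambda^2_1=\{(x,y)\mid x=1\vee y=0\}\ \subseteq\ \Delta^2=\{(x,y)\mid x\ge y\}.
\]
The type $X$ is \emph{Segal} if diagrams in it extend uniquely along this inclusion. A map is \emph{inner anodyne} if diagrams in all Segal types extend uniquely along it. Each inner anodyne inclusion of shapes is thus a composition or coherence principle that follows from the Segal condition. De Jong, Kraus and Ljungstr\"om~\cite[Theorem~4.9]{dJKL} showed that all inner horn inclusions $\Lambda^n_k\subseteq\Delta^n$ are inner anodyne when $I$ is a bounded distributive lattice.

Our \textbf{main result} (Theorem~\ref{thm:main}) identifies all such principles. The formulas that define an inclusion of shapes $\iota$ also define an inclusion $N\iota$ of finite simplicial sets. Assuming only that $I$ is a bounded lattice, we show that
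\begin{center}
\emph{$\iota$ is provably inner anodyne if and only if $N\iota$ is a categorical equivalence.}
\end{center}
We also show that $\iota$ is provably left orthogonal to all Segal fibrations if and only if $N\iota$ lies in the saturated class generated by the simplicial inner horns.

The main obstacle is that the order on $I$ need not be total, so a shape need not be a union of simplices. Already the square $I^2$ may be larger than the union of its two triangles,
\[
\Lin^2=\{(x,y)\mid x\le y\vee y\le x\}.
\]
Arguments that fill one horn at a time only reach this union. Our \textbf{second result} (Theorem~\ref{thm:tri}) removes the obstacle: the inclusion of the union of the simplices of a shape into that shape is left orthogonal to every Segal fibration.

Our \textbf{third contribution} is to locate the assumptions on $I$ that these results need. The negative entries in the following table are proved in Section~\ref{sec:sharp}.
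\begin{center}
\begin{tabular}{l|c|c}
bounded interval & higher inner horns, and classification & classification\\
 & for subshapes of simplices & for all shapes\\\hline
poset & fails & fails\\
semilattice & holds & fails\\
lattice & holds & holds
\end{tabular}
\end{center}

\subsection{Foundational setup}

We use homotopy type theory~\cite{HoTT} with pushouts, propositional truncations and set quotients, which we only access through their universal properties. As in~\cite{dJKL,GWB24}, the interval is an ordinary type. Our standing assumption is that $I$ is a set with a partial order having a least element $0$ and a greatest element $1$. We do not assume $0\ne1$. Meets $\sqcap$ and joins $\sqcup$ are assumed only where stated. The symbols $\wedge$ and $\vee$ denote conjunction and truncated disjunction.

Statements about provability, models or classical simplicial sets are marked \emph{external}, and are proved in classical mathematics. All other statements are theorems of type theory, in which dimensions and formulas are quantified internally. The proofs have not been checked by a proof assistant.

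\subsection{Related work}

The closest result is the horn theorem of~\cite{dJKL}, which extends the three-dimensional case in~\cite[Proposition~5.21]{RS} and also covers Segal fibrations. Its proof adapts Joyal's retract argument~\cite[Proposition~2.3.2.1]{HTT} and uses both meets and joins. Our retractions are in the same spirit. Gratzer, Weinberger and Buchholtz treat spine inclusions over a distributive lattice~\cite[Lemma~2.19]{GWB26}. Our proof for horns starts, as theirs for spines does, from a simplex with an edge attached at one end. It continues with a cancellation argument of the kind used by Joyal and Tierney~\cite{JT}.

In~\cite{GWB24,GWB26}, the failure of totality is handled by requiring categories to be \emph{simplicial}, that is, null for the propositions $x\le y\vee y\le x$. The triangulation theorem needs no such requirement. The passage from categorical equivalences to horn fillings rests on a lemma of Stevenson~\cite{Ste}; see also Campbell~\cite{Cam}. For the converse direction we use a relative version of the standard Segal space associated with a quasi-category (cf.~\cite{JT}). Two of our countermodels work by showing that a subshape is itself Segal, a strategy also used by Bakke, Sterling, Williams and Ye~\cite{BSWY}.

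\section{Preliminaries}

\subsection{Simplices}

Let $\Delta^n$ be the set of sequences $1=x_0\ge x_1\ge\dots\ge x_n\ge x_{n+1}=0$ in $I$, regarded as a subset of $I^n$. For $j\in[n]=\{0,\dots,n\}$, its $j$-th face is $\partial_j\defeq\{x\mid x_j=x_{j+1}\}$, and $\Lambda^n_k\defeq\bigcup_{j\ne k}\partial_j$. A monotone map $\alpha:[m]\to[n]$ induces a map
\[
\alpha_*:\Delta^m\to\Delta^n,\qquad (\alpha_*x)_i\defeq x_{\#\{j\,\mid\,\alpha(j)<i\}},
\]
functorially in $\alpha$. If $\alpha$ is injective with image $S$, then $\alpha_*$ is an embedding with image $\bigcap_{j\notin S}\partial_j$. The intersection of all faces is equivalent to the proposition
\[
Z\defeq(0=1).
\]
If $Z$ holds, then $I$ is contractible. To keep the two settings apart, we write $\Delta[n]$ and $\Lambda_k[n]$ for the simplex and the horn in simplicial sets.

\subsection{Orthogonality}

A map $i:A\to B$ is \emph{left orthogonal} to $f:Y\to X$ if
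\[
\begin{tikzcd}
Y^B\ar[r]\ar[d]&Y^A\ar[d]\\ X^B\ar[r]&X^A
\end{tikzcd}
\]
is a pullback. This is equivalent to the contractibility of all types of diagonal fillers~\cite[Lemma~4.3]{dJKL}. We call $f$ a \emph{Segal fibration} if $\Lambda^2_1\subseteq\Delta^2$ is left orthogonal to it. Thus $X$ is Segal exactly when $X\to1$ is a Segal fibration.

\begin{definition}[Strongly inner anodyne maps, $A\an B$]
A map $A\to B$ is \emph{inner anodyne} if $X^B\to X^A$ is an equivalence for every Segal type $X$. It is \emph{strongly inner anodyne} if it is left orthogonal to every Segal fibration. For a subset $A$ of a set $B$, we write $A\an B$ if the inclusion is strongly inner anodyne.
\end{definition}

Strongly inner anodyne maps are inner anodyne. Inner anodyne maps inherit the 2-out-of-3 and 2-out-of-6 properties from equivalences.

\begin{lemma}\label{lem:closure}
Strongly inner anodyne maps include the equivalences and are closed under composition, pushouts and retracts. Moreover, the following rules hold for subsets of sets.
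\begin{itemize}
\item[\textup{(C)}] If $A\an B\subseteq C$, then $A\an C$ if and only if $B\an C$.
\item[\textup{(U)}] If $A\cap B\an B$, then $A\an A\cup B$.
\item[\textup{(P)}] If $A\an B$ and $P$ is a set, then $P\times A\an P\times B$.
\item[\textup{(R)}] Let $A\subseteq B$ and $C\an D$. If $s:B\to D$ and $r:D\to B$ satisfy $rs=\id$, $s(A)\subseteq C$ and $r(C)\subseteq A$, then $A\an B$.
\end{itemize}
\end{lemma}
\begin{proof}
The case of equivalences is immediate. Composition and (C) follow from pullback pasting. So does closure under pushouts, since mapping into a type turns pushouts into pullbacks. Exponentiating the defining square by $P$ gives (P). Closure under retracts is~\cite[Lemma~4.6]{dJKL}, and (R) is a special case because all coherences between maps of sets are automatic. Finally, the disjunction of two propositions is their join, so $A\cup B$ is the pushout of $A\leftarrow A\cap B\to B$. This gives (U).
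\end{proof}

Pushouts are homotopy pushouts unless stated otherwise. The following known fact lets us compute some of them in sets.

\begin{lemma}\label{lem:setpo}
Let $B$ and $C$ be sets, $A\subseteq B$ and $g:A\to C$. Then the pushout $D$ of $B\leftarrow A\to C$ is a set, and hence is also the pushout in the category of sets.
\end{lemma}
\begin{proof}
Consider the equivalence relation on $B+C$ that relates equal elements, relates each $a\in A$ with $g(a)$, and relates $a,a'\in A$ when $g(a)=g(a')$. Let $Q$ be the set quotient. The fiber of $D\to Q$ at $q$ is the pushout of the fibers $B_q\leftarrow A_q\to C_q$, and we show that it is contractible.

If $q=[c]$, then $A_q\to B_q$ is an equivalence and $C_q$ is contractible. If $q=[b]$, let $P$ be the proposition $b\in A$. Then $B_q=\{b\}\cup A_q$ is the pushout of $1\leftarrow P\to A_q$, and the composite $P\to A_q\to C_q$ is an equivalence. By pushout pasting, the fiber is equivalent to $1$.
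\end{proof}

\section{Triangulating Shapes}

We first describe the simplices contained in a shape, which requires no lattice operations. We then show that an interval can be cut at a variable point, and apply this repeatedly to triangulate prisms, cubes and arbitrary shapes.

\subsection{Shapes and their nerves}

\begin{definition}[Topes and shapes, cf.~\cite{RS}]
Fix $d:\mathbb N$. A \emph{term} is one of $0,1,x_1,\dots,x_d$, and an \emph{atom} is an inequality $s\le t$ between terms. A \emph{tope} is a formula built from atoms with $\wedge$ and $\vee$. The \emph{shape} of a tope $\varphi$ is $\sh\varphi\defeq\{x:I^d\mid\varphi(x)\}$.
\end{definition}

An equation abbreviates two inequalities. We read truth as $0\le1$ and falsity as $1\le0$. The latter agrees with the convention of~\cite{RS}, where $0\neq1$ is an axiom.

A \emph{chain} is a possibly empty, totally ordered, decidable subset of the poset $\{0,1\}^d$. The nonempty chains are the nondegenerate simplices of $\Delta[1]^d$. By a \emph{complex} we mean a simplicial subset of $\Delta[1]^d$ specified by a list of its nondegenerate simplices.

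\begin{definition}[Nerve of a tope, $N\varphi$]
The \emph{nerve} $N\varphi\subseteq\Delta[1]^d$ has as its $n$-simplices the solutions of $\varphi$ in the bounded total order $\Delta[1]_n$ of monotone maps $[n]\to[1]$.
\end{definition}

Write $\varphi$ as a disjunction of conjunctions of atoms $\theta_k$. Then a nonempty chain belongs to $N\varphi$ exactly when there is a single $k$ such that all its vertices satisfy $\theta_k$.

An $n$-simplex $\sigma$ of $\Delta[1]^d$ consists of $d$ maps $[n]\to[1]$, so it induces $\sigma_*:\Delta^n\to I^d$. For a chain $c$, let $\theta_c$ be the conjunction of all atoms that hold at every vertex of $c$, and put $\cell c\defeq\sh{\theta_c}$. In particular $\cell\emptyset=\{x\mid Z\}$. For a complex $K$, let $\cell K$ be the union of $\cell\emptyset$ and the sets $\cell c$ with $c$ in $K$. Finally, put
\[
\Lin^d\defeq\{x:I^d\mid x_i\le x_j\vee x_j\le x_i\text{ for all }i,j\}.
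\]

\begin{lemma}\label{lem:cells}
Let $c$ and $c'$ be chains.
\begin{enumerate}
\item If $c=\{v_0<\dots<v_n\}$, then $c_*:\Delta^n\to I^d$ is an embedding with image $\cell c$. The coordinates of $c_*(y)$ are $y_1,\dots,y_n$ in some order, possibly with repetitions and additional entries $0$ and $1$.
\item If $\theta$ is a conjunction of atoms, then $\cell c\cap\sh\theta=\cell{\{v\in c\mid\theta(v)\}}$.
\item We have $\cell c\cap\cell{c'}=\cell{c\cap c'}$.
\item For every tope $\varphi$, we have $\sh\varphi\cap\Lin^d=\cell{N\varphi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a term $s$, let $m(s)$ count the vertices of $c$ at which $s$ is $0$. The value of $s$ at $c_*(y)$ is $y_{m(s)}$. The function $m$ is onto $\{0,\dots,n+1\}$, because consecutive vertices differ and the constants are terms. The atom $s\le t$ occurs in $\theta_c$ exactly when $m(s)\ge m(t)$. So each solution of $\theta_c$ has the form $s\mapsto y_{m(s)}$ for a unique $y:\Delta^n$, and each such assignment is a solution.

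(2) It is enough to treat one atom. If $c$ is empty, the claim holds because $Z$ implies every atom. Otherwise the atom pulls back along $c_*$ to $y_p\le y_q$ for some $p,q$. If $p\ge q$, it holds everywhere and at all vertices. If $p<q$, it defines $\bigcap_{p\le j<q}\partial_j$, and it fails precisely at the vertices $v_j$ with $p\le j<q$. This intersection is the face spanned by the remaining vertices, or is given by $Z$ if none remain.

(3) Applying (1) to the bounded poset $\{0,1\}$ shows that the Boolean solutions of $\theta_{c'}$ are the vertices of $c'$. This is also true for empty $c'$. Now use (2).

(4) By (1), each $\cell c$ lies in $\Lin^d$. Conversely, for $x\in\Lin^d$ there merely exists a permutation $\pi$ with $x_{\pi1}\ge\dots\ge x_{\pi d}$. Then $x\in\cell c$ for the maximal chain that switches the coordinates from $0$ to $1$ in this order. Hence $\Lin^d=\bigcup_c\cell c$. Intersect with each disjunct $\theta_k$ of $\varphi$ and apply (2).
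\end{proof}

\subsection{Cutting an interval}

The next lemma says that, from the viewpoint of a Segal fibration, a family of intervals $[0,u]$ is the union of $[0,c]$ and $[c,u]$. The cutting point $c$ is allowed to vary in the family.

\begin{lemma}\label{lem:cut}
Let $I$ be a bounded lattice, $P$ a set, and $c,u:P\to I$ with $c(p)\le u(p)$ for all $p$. Put
\[
E\defeq\{(p,t):P\times I\mid t\le u(p)\},\qquad E'\defeq\{(p,t)\in E\mid c(p)\le t\vee t\le c(p)\}.
\]
Then $E'\an E$.
\end{lemma}
\begin{proof}
We use the enlarged horn
\[
H\defeq\{(p,a,b):P\times\Delta^2\mid c(p)\le a\vee b\le c(p)\},
\]
which contains $P\times\Lambda^2_1$. Define $s:H\to H\times\Delta^2$ and $r:H\times\Delta^2\to H$ by
\[
s(p,a,b)\defeq((p,a,b),(a,b)),\qquad r((p,a,b),(a',b'))\defeq(p,\,a\sqcup a',\,b\sqcap b').
\]
The map $r$ lands in $H$ because $H$ is closed under increasing $a$ and decreasing $b$. Clearly $rs=\id$, and $s$ sends $P\times\Lambda^2_1$ into $H\times\Lambda^2_1$. If $a'=1$ then $a\sqcup a'=1$, and if $b'=0$ then $b\sqcap b'=0$. So $r$ sends $H\times\Lambda^2_1$ into $P\times\Lambda^2_1$. Rules (P) and (R) give $P\times\Lambda^2_1\an H$. Since also $P\times\Lambda^2_1\an P\times\Delta^2$, rule (C) gives
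\[
H\an P\times\Delta^2.
\]

Next define $s':E\to P\times\Delta^2$ and $r':P\times\Delta^2\to E$ by
\[
s'(p,t)\defeq(p,t,t),\qquad r'(p,a,b)\defeq\bigl(p,\,(a\sqcap c(p))\sqcup(b\sqcap u(p))\bigr).
\]
The map $r'$ lands in $E$ because $c(p)\le u(p)$. For $t\le u(p)$ we have $(t\sqcap c(p))\sqcup(t\sqcap u(p))=t$, so $r's'=\id$. By definition $s'(E')\subseteq H$. The second component of $r'(p,a,b)$ is at least $c(p)$ if $c(p)\le a$, and at most $c(p)$ if $b\le c(p)$. Thus $r'(H)\subseteq E'$, and (R) applies.
\end{proof}

\begin{lemma}[Prisms]\label{lem:prism}
Let $I$ be a bounded lattice. Then $(\Delta^n\times I)\cap\Lin^{n+1}\an\Delta^n\times I$.
\end{lemma}
\begin{proof}
For $0\le m\le n$, let $Q_m$ consist of those $(y,t):\Delta^n\times I$ for which $t$ is comparable with each of $y_0,\dots,y_m$. Then $Q_0=\Delta^n\times I$ and $Q_n$ is the subset in the statement. It suffices to show $Q_{m+1}\an Q_m$ for $m<n$.

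Apply Lemma~\ref{lem:cut} with $P=\Delta^n$, $u(y)=y_m$ and $c(y)=y_{m+1}$. We have $E\subseteq Q_m$ and $Q_{m+1}\cap E=E'$. A point of $Q_m$ satisfies $t\le y_m$ or $t\ge y_m\ge y_{m+1}$, so $Q_m=Q_{m+1}\cup E$. The claim follows by (U).
\end{proof}

\subsection{The triangulation theorem}

Call a subset $A\subseteq I^d$ \emph{good} if $A\cap\Lin^d\an A$.

\begin{lemma}\label{lem:glue}
If a family of good subsets of $I^d$ is closed under binary intersections, then every nonempty finite union of its members is good.
\end{lemma}
\begin{proof}
Write $T\defeq\Lin^d$, and suppose that $A$, $B$ and $A\cap B$ are good. By (U),
\[
(A\cup B)\cap T\an A\cup(B\cap T)\qquad\text{and}\qquad B\cap T\an(A\cap B)\cup(B\cap T).
\]
As $B$ is good, the second relation and (C) give $(A\cap B)\cup(B\cap T)\an B$. Then (U) gives $A\cup(B\cap T)\an A\cup B$. Composing with the first relation shows that $A\cup B$ is good.

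The lemma follows by induction on the number of members, since $(A_1\cup\dots\cup A_m)\cap B$ is the union of the $m$ members $A_j\cap B$.
\end{proof}

\begin{theorem}[Triangulation]\label{thm:tri}
Let $I$ be a bounded lattice. For every tope $\varphi$ in $d$ variables,
\[
\cell{N\varphi}=\sh\varphi\cap\Lin^d\ \an\ \sh\varphi.
\]
\end{theorem}
\begin{proof}
\emph{Cubes.} We prove $\Lin^d\an I^d$ by induction, the case $d=0$ being trivial. The subsets $\cell c\times I$ of $I^{d+1}$ are closed under intersections by Lemma~\ref{lem:cells}(3). For nonempty $c$ they are good by Lemmas~\ref{lem:cells}(1) and~\ref{lem:prism}. The subset $\cell\emptyset\times I$ is good because it is contained in $\Lin^{d+1}$. Their union $\Lin^d\times I$ is therefore good. Together with the induction hypothesis and (P), this gives
\[
\Lin^{d+1}\an\Lin^d\times I\an I^{d+1}.
\]

\emph{Conjunctions.} Let $\theta$ be a conjunction of atoms. Let $\preceq$ be the decidable preorder on terms generated by these atoms and by $0\preceq s\preceq1$. If $1\preceq0$, then $\sh\theta=\cell\emptyset\subseteq\Lin^d$, which is good. Otherwise, for $x:I^d$ and a term $t$, put
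\[
\rho_x(t)\defeq\begin{cases}0&\text{if }t\preceq0,\\ \bigsqcup_{s\preceq t}s(x)&\text{otherwise,}\end{cases}
\]
where $s(x)$ is the value of $s$ at $x$. The function $\rho_x$ is monotone and preserves $0$ and $1$. Hence $r(x)\defeq(\rho_x(x_1),\dots,\rho_x(x_d))$ lies in $\sh\theta$. If $x\in\sh\theta$, then $r(x)=x$. If $x\in\Lin^d$, then each coordinate of $r(x)$ is merely equal to $0$, $1$ or a coordinate of $x$, so $r(x)\in\Lin^d$. By (R) and the case of cubes, $\sh\theta$ is good.

\emph{General topes.} The shapes of conjunctions are closed under intersections, and every shape is a nonempty finite union of them. Lemma~\ref{lem:glue} completes the proof.
\end{proof}

\section{Application: The Inner Anodyne Shape Inclusions}

By Theorem~\ref{thm:tri}, it remains to understand unions of simplices. For these, one lattice operation is enough.

\subsection{Inner horns over a semilattice}

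\begin{theorem}\label{thm:horns}
Suppose that the bounded poset $I$ has binary meets, or that it has binary joins. Then $\Lambda^n_k\an\Delta^n$ whenever $0<k<n$.
\end{theorem}
\begin{proof}
Reversing the order of $I$ and the order of the coordinates exchanges $\Lambda^n_k$ with $\Lambda^n_{n-k}$. It therefore leaves the class of Segal fibrations unchanged, and we may assume that $I$ has meets.

For $n\ge2$, put $W^n\defeq\{x:\Delta^n\mid x_1=1\vee x_2=0\}$. Define $s:\Delta^n\to\Delta^n\times\Delta^2$ and a retraction $r$ of $s$ by
\[
s(x)\defeq(x,(x_1,x_2)),\qquad r(x,(a,b))\defeq(a,\,b,\,b\sqcap x_3,\dots,b\sqcap x_n).
\]
These maps restrict to maps between $W^n$ and $\Delta^n\times\Lambda^2_1$. So $W^n\an\Delta^n$ by (P) and (R).

For a decidable set $J$ with $\{0,n\}\subseteq J\subsetneq[n]$, put $U^n_J\defeq\bigcup_{j\in J}\partial_j$. We prove $U^n_J\an\Delta^n$ by induction on the size of $J$, for all $n\geq 2$ at once. The theorem is the case $J=[n]\setminus\{k\}$.

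Let $J=\{0,n\}$. For $n=2$ there is nothing to prove. For $n\ge3$ we have $U^n_J=W^n\cup\partial_n$, and the inclusion $W^n\cap\partial_n\subseteq\partial_n$ is isomorphic to $W^{n-1}\subseteq\Delta^{n-1}$. Thus $W^n\an U^n_J$ by (U), and $U^n_J\an\Delta^n$ by (C).

If $J$ is larger, pick $j\in J\setminus\{0,n\}$ and put $J'\defeq J\setminus\{j\}$. Under $\partial_j\cong\Delta^{n-1}$, the subset $U^n_{J'}\cap\partial_j$ becomes $U^{n-1}_{J''}$, where $J''$ corresponds to $J'$ under $[n]\setminus\{j\}\cong[n-1]$. The set $J''$ is proper, contains both endpoints and is smaller than $J$. The induction hypothesis and (U) give $U^n_{J'}\an U^n_J$. Since $U^n_{J'}\an\Delta^n$ by induction as well, (C) finishes the proof.
\end{proof}

\subsection{Realization and certificates}

A proof that an inclusion of complexes is a categorical equivalence may pass through simplicial sets that are not complexes. We therefore need to turn arbitrary simplicial sets into types. Doing this at the level of sets avoids any infinite coherence problem.

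Let $Z/\mathsf{Set}$ be the category of sets equipped with a map from $Z$. It is cocomplete, its initial object is $Z$, and its pushouts are computed in sets. Every shape is contractible if $Z$ holds, so it is an object of this category in a unique way.

\begin{definition}[Realization, $|K|$]
The \emph{realization} $|K|$ of a simplicial set $K$ is the colimit in $Z/\mathsf{Set}$ of the sets $\Delta^n$, indexed by the simplices $\Delta[n]\to K$.
\end{definition}

Realization is left adjoint to the functor $S\mapsto\hom_{Z/\mathsf{Set}}(\Delta^\bullet,S)$. Hence it sends pushouts of simplicial sets to pushouts in the category of sets. We have $|\emptyset|=Z$ and $|\Delta[n]|=\Delta^n$.

\begin{lemma}\label{lem:real}
For a complex $K\subseteq\Delta[1]^d$, the maps $\sigma_*$ induce a bijection $|K|\to\cell K$, natural in inclusions of complexes.
\end{lemma}
\begin{proof}
We use induction on the number of nondegenerate simplices. For empty $K$, both sides are equivalent to $Z$. Otherwise, remove a maximal chain $c$, of dimension $n$ say, to obtain a complex $K'$. Let $\partial c\subseteq K'$ be the complex of proper faces of $c$. Then $K$ is the pushout of $K'\leftarrow\partial c\to\Delta[n]$. By the induction hypothesis and Lemma~\ref{lem:cells}(1), $|K|$ is the pushout in sets of $\cell{K'}\leftarrow\cell{\partial c}\to\cell c$. Lemma~\ref{lem:cells}(3) gives $\cell{K'}\cap\cell c=\cell{\partial c}$, so this pushout is $\cell{K'}\cup\cell c=\cell K$.
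\end{proof}

In particular, viewing $\Delta[n]$ as the nerve of $x_1\ge\dots\ge x_n$, we see that $\Lambda_k[n]\subseteq\Delta[n]$ realizes to $\Lambda^n_k\subseteq\Delta^n$.

\begin{definition}[Certificates]
An \emph{expansion} is a finite, possibly empty, composite of pushouts of inner horn inclusions of simplicial sets. A \emph{certificate} for a map $i:K\to L$ is a diagram
\[
K\xrightarrow{\ i\ }L\xrightarrow{\ u\ }M\xrightarrow{\ v\ }M'
\]
in which $ui$ and $vu$ are expansions. It is \emph{strict} if $M'=L$ and $vu=\id$.
\end{definition}

\begin{proposition}\label{prop:sound}
Suppose that $I$ has binary meets or binary joins. If $i$ has a certificate, then $|i|$ is inner anodyne. If $i$ has a strict certificate, then $|i|$ is strongly inner anodyne.
\end{proposition}
\begin{proof}
The realization of an expansion is a composite of pushouts, taken in sets, of embeddings $\Lambda^n_k\subseteq\Delta^n$ with $0<k<n$. These are homotopy pushouts by Lemma~\ref{lem:setpo}. So the realization is strongly inner anodyne by Theorem~\ref{thm:horns} and Lemma~\ref{lem:closure}. Given a certificate, $|u||i|$ and $|v||u|$ are thus inner anodyne, and so is $|i|$ by 2-out-of-6. A strict certificate exhibits $|i|$ as a retract of $|ui|$.
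\end{proof}

We now turn to classical simplicial sets. We use Joyal's term \emph{mid-anodyne} for the saturated class generated by the inner horn inclusions. These are the maps with the left lifting property against inner fibrations. We need the following standard facts~\cite{Joyal,HTT}.
\begin{itemize}
\item The Joyal model structure is cartesian. Its cofibrations are the monomorphisms and its fibrant objects are the quasi-categories. Its weak equivalences, the \emph{categorical equivalences}, are the maps $K\to L$ such that $\pi_0\Fun(L,C)^\simeq\to\pi_0\Fun(K,C)^\simeq$ is bijective for every quasi-category $C$. Here $(-)^\simeq$ denotes the maximal Kan subcomplex.
\item A map of quasi-categories is a fibration exactly when it is an inner fibration and induces an isofibration of homotopy categories. The functor $(-)^\simeq$ sends such maps to Kan fibrations, preserves pullbacks along them, and preserves trivial fibrations.
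\item Mid-anodyne maps are categorical equivalences and are bijective on vertices. The pushout-product of a mid-anodyne map with a monomorphism is mid-anodyne.
\end{itemize}
A monic categorical equivalence that is bijective on vertices need not be mid-anodyne~\cite{Cam}. This is why we keep two notions of certificate.

\begin{lemma}[External]\label{lem:cert}
Let $i:K\to L$ be an inclusion of complexes. If $i$ is a categorical equivalence, then it has a certificate. If $i$ is mid-anodyne, then it has a strict certificate.
\end{lemma}
\begin{proof}
In the first case, use the small object argument to choose a relative cell complex of inner horns $e:L\to L'$ with $L'$ a quasi-category. In the second case, let $e$ be the identity of $L'=L$. Factor $ei$ as a relative cell complex of inner horns $w:K\to C$ followed by an inner fibration $p:C\to L'$. We claim that there is a map $s:L'\to C$ with $sei=w$ and $ps=\id$.

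In the second case this is the lifting property of $i$. In the first case we follow Stevenson's argument~\cite{Ste}. The homotopy category of $L$ has a functor to the poset $\{0,1\}^d$ that is injective on objects, so isomorphic vertices of $L$ are equal. As $i$ is essentially surjective, it is bijective on vertices. Hence $p$ is an inner fibration of quasi-categories that is both a categorical equivalence and bijective on vertices. It induces an isomorphism of homotopy categories, so it is a trivial fibration. Lifting against the monomorphism $ei$ gives $s$.

In a relative cell complex of inner horns, each cell is attached to finitely many earlier cells. Any finite simplicial subset is therefore contained in a subcomplex with finitely many cells. Choose an expansion $K\to M\subseteq C$ containing $se(L)$, and then an expansion $L\to M'\subseteq L'$ containing $p(M)$. The restrictions $u$ of $se$ and $v$ of $p$ form a certificate, which is strict in the second case.
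\end{proof}

\subsection{The classification}

For the converse direction we use the model of type theory in simplicial spaces, presented by the Reedy model structure~\cite[Appendix~A]{RS}; see also~\cite{Shu}. We regard simplicial sets as levelwise discrete simplicial spaces and interpret $I$ as $\Delta[1]$. Finite limits and unions of subobjects are computed levelwise, so $\sh\varphi$ is interpreted as $N\varphi$.

\begin{lemma}[External]\label{lem:model}
Let $p:C\to B$ be an inner fibration of simplicial sets. For a finite simplicial set $S$ over $B$, put $\Phi(S)\defeq\Fun_B(S,C)^\simeq$. Then $\Phi$ sends monomorphisms to Kan fibrations. Moreover, there is a Segal fibration $Y\to B$ in the model such that $\Map_B(S,Y)\cong\Phi(S)$, naturally in $S$.
\end{lemma}
\begin{proof}
The pullback of $p$ along a simplex $\Delta[n]\to B$ is a Joyal fibration, because $[n]$ has no isomorphisms other than identities. Hence $\Fun_B(\Delta[n],C)\to\Fun_B(\partial\Delta[n],C)$ is a Joyal fibration. By attaching cells, so is restriction along any monomorphism of finite simplicial sets over $B$. In particular each $\Fun_B(S,C)$ is a quasi-category. It follows that $\Phi$ sends monomorphisms to Kan fibrations and cell attachments to pullbacks. By the pushout-product property, $\Phi$ also sends mid-anodyne maps to trivial fibrations.

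Put $Y_n\defeq\coprod_{\sigma\in B_n}\Phi(\Delta[n]\xrightarrow{\sigma}B)$. The natural map
\[
\Phi(S)\to\lim_{\Delta[n]\to S}\Phi(\Delta[n])=\Map_B(S,Y)
\]
is an isomorphism when $S$ is empty or a simplex. Both sides turn cell attachments into pullbacks, so it is an isomorphism for all finite $S$. The relative matching maps of $Y\to B$ are therefore coproducts of Kan fibrations $\Phi(\Delta[n])\to\Phi(\partial\Delta[n])$, and $Y\to B$ is a Reedy fibration.

At level $m$, the map $Y^{\Delta[2]}\to Y^{\Lambda_1[2]}\times_{B^{\Lambda_1[2]}}B^{\Delta[2]}$ is the coproduct, over all maps $\Delta[m]\times\Delta[2]\to B$, of the restrictions
\[
\Phi(\Delta[m]\times\Delta[2])\to\Phi(\Delta[m]\times\Lambda_1[2]).
\]
These are trivial fibrations, so $Y\to B$ is a Segal fibration.
\end{proof}

Let $\mathbb T$ be homotopy type theory with a bounded lattice $I$, or any extension of it by axioms valid in simplicial spaces. For example, $\mathbb T$ may include distributivity, totality and $0\ne1$. The setting of~\cite{dJKL} is one such theory.

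\begin{theorem}[Classification; external]\label{thm:main}
Let $\varphi$ and $\psi$ be topes in $d$ variables, and consider the inclusions
\[
\iota:\sh{\varphi\wedge\psi}\to\sh\psi\qquad\text{and}\qquad N\iota:N(\varphi\wedge\psi)\to N\psi.
\]
\begin{enumerate}
\item $\mathbb T$ proves that $\iota$ is inner anodyne if and only if $N\iota$ is a categorical equivalence.
\item $\mathbb T$ proves that $\iota$ is strongly inner anodyne if and only if $N\iota$ is mid-anodyne.
\end{enumerate}
If $\psi$ has $x_1\ge\dots\ge x_d$ as a conjunct, both statements remain true when $I$ is only assumed to be a bounded poset with binary meets, or one with binary joins.
\end{theorem}
\begin{proof}
Write $i:K\to L$ for $N\iota$.

Suppose that $i$ is a categorical equivalence, respectively mid-anodyne. Lemma~\ref{lem:cert} provides a certificate, respectively a strict one. A certificate is finite combinatorial data. Its simplicial sets are given by finitely many horn attachments, and its maps by their values on finitely many nondegenerate simplices. The required properties amount to finitely many decidable equations between simplices. The certificate can therefore be written down and verified in type theory. By Proposition~\ref{prop:sound}, $\mathbb T$ proves that $|i|$ is inner anodyne, respectively strongly inner anodyne. Now consider the commutative square
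\[
\begin{tikzcd}
{|K|}\ar[r,"{|i|}"]\ar[d]&{|L|}\ar[d]\\
\sh{\varphi\wedge\psi}\ar[r,"\iota"]&\sh\psi.
\end{tikzcd}
\]
Its vertical maps are strongly inner anodyne embeddings by Lemma~\ref{lem:real} and Theorem~\ref{thm:tri}. The claim about $\iota$ follows by 2-out-of-3 in case (1), and by composition and (C) in case (2). Under the extra condition on $\psi$, both shapes lie in $\Lin^d$. The vertical maps are then equivalences by Lemma~\ref{lem:cells}(4), and Theorem~\ref{thm:tri} is not needed.

Conversely, suppose that $\mathbb T$ proves $\iota$ inner anodyne, and interpret the proof in simplicial spaces. For a quasi-category $C$, Lemma~\ref{lem:model} with $B=\Delta[0]$ shows that $\Fun(L,C)^\simeq\to\Fun(K,C)^\simeq$ is a homotopy equivalence. So $i$ is a categorical equivalence.

Finally, suppose that $\mathbb T$ proves $\iota$ strongly inner anodyne. For an inner fibration $C\to L$, Lemma~\ref{lem:model} with $B=L$ shows that the Kan fibration $\Phi(L)\to\Phi(K)$ is a homotopy equivalence. It is thus surjective on vertices, which says that every section of $C\to L$ over $K$ extends to $L$. Every lifting problem of $i$ against an inner fibration pulls back to one of this form, so $i$ is mid-anodyne.

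In both arguments it suffices to test countable $C$, such as those produced by the small object argument, so universe levels play no role.
\end{proof}

The horn theorem of~\cite{dJKL} is the case where $N\iota$ is an inner horn inclusion. Since the criteria do not depend on $\mathbb T$, neither distributivity nor totality makes any further shape inclusion provably inner anodyne.

\subsection{Two consequences}

The criteria in Theorem~\ref{thm:main} cannot be replaced by decidable ones.

\begin{corollary}[External]
No algorithm decides, given $\varphi$ and $\psi$, whether $\mathbb T$ proves that $\iota$ is inner anodyne. The same holds for strongly inner anodyne maps, and both statements hold already for subshapes of simplices.
\end{corollary}
\begin{proof}
Let $P$ be the nerve of a finite poset. Write $P^\triangleleft=\Delta[0]\star P$ and $P^\triangleright=P\star\Delta[0]$ for its cones, and consider
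\[
j_P:P^\triangleleft\cup_PP^\triangleright\longrightarrow\Delta[0]\star P\star\Delta[0].
\]
A linear extension embeds the codomain in some $\Delta[d]\subseteq\Delta[1]^d$, and a nonempty complex is the nerve of the disjunction of its topes $\theta_c$. So we can compute from $P$ an inclusion of subshapes of $\Delta^d$ with nerve $j_P$.

Suppose that $P$ is weakly contractible. For each vertex $q$ of $P^\triangleleft$, the poset of elements of $P$ above $q$ is either $P$ or has a least element. By Joyal's version of Quillen's Theorem~A, $P\subseteq P^\triangleleft$ is right anodyne~\cite[Theorem~4.1.3.1 and Proposition~4.1.1.3]{HTT}. The pushout-join of a right anodyne map with a monomorphism is mid-anodyne~\cite[Lemma~2.1.2.3]{HTT}. Taking the monomorphism $\emptyset\subseteq\Delta[0]$ shows that $j_P$ is mid-anodyne.

Conversely, suppose that $j_P$ is a categorical equivalence. Map its domain to the quasi-category of spaces by the constant diagram at a point on $P^\triangleleft$, and by a colimit cocone on $P^\triangleright$. The apex of this cocone is the homotopy type of $P$. The map extends along the trivial cofibration $j_P$. Hence the identity of the colimit over $P$ factors through the colimit over $P^\triangleleft$, which is contractible. So $P$ is weakly contractible.

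Now take $P$ to be the face poset of a finite simplicial complex. Contractibility of finite simplicial complexes is undecidable by a theorem of Novikov~\cite[Appendix~A]{Tan}, and Theorem~\ref{thm:main} gives the result.
\end{proof}

Our second consequence concerns the intended model of~\cite{GWB24,GWB26}. A \emph{Dedekind cubical space} is a presheaf of spaces on the category of posets $[1]^d$ and monotone maps, and $I$ is represented by $[1]$. The idempotent completion of this category contains the simplex category as a full subcategory (see~\cite{SW}). This gives a restriction functor $j^*$ to simplicial spaces, with a left adjoint $j_!$ and a fully faithful right adjoint $j_*$.

\begin{corollary}[External]\label{cor:cubical}
A Dedekind cubical space $X$ satisfies the internal Segal condition if and only if $X\simeq j_*Y$ for a Segal space $Y$. Thus $j^*$ is an equivalence from internally Segal cubical spaces to Segal spaces, and every internally Segal cubical space is simplicial.
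\end{corollary}
\begin{proof}
In this model $Z$ is empty and $j_!\Delta[n]=\Delta^n$. As $j_!$ preserves pushouts, the induction in Lemma~\ref{lem:real} identifies $j_!K$ with $\cell K$ for every complex $K$. In particular, the counit $j_!j^*I^d\to I^d$ is the inclusion of $\Lin^d$. The unit $X\to j_*j^*X$, evaluated at $[1]^d$, is therefore the restriction $\Map(I^d,X)\to\Map(\Lin^d,X)$.

If $X$ is internally Segal, this restriction is an equivalence by Theorem~\ref{thm:tri}. Also $j^*X$ is local for all inner horns by Theorem~\ref{thm:horns}, so it is a Segal space. Conversely, $j^*$ sends $I^d\times\Lambda^2_1\subseteq I^d\times\Delta^2$ to a mid-anodyne map. By adjunction, $j_*Y$ is internally Segal for every Segal space $Y$.

Lastly, $j^*$ inverts every pullback of $\Lin^2\subseteq I^2$. Hence $j_*Y$ is local for all these pullbacks, which is what it means to be simplicial.
\end{proof}

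\begin{remark}
Corollary~\ref{cor:cubical} concerns closed types. It does not extend to types in context. Indeed, every proposition is Segal, whereas the proposition $x\le y\vee y\le x$ is simplicial only if it holds. Theorem~\ref{thm:tri}, in contrast, applies to Segal types in any context.
\end{remark}

\section{Sharpness of the Assumptions}\label{sec:sharp}

When the order relation of $I$ is itself a Segal type, the hypothesis of the triangulation theorem is also necessary.

\begin{proposition}
Let $I$ be a bounded poset such that $\Delta^2$ is Segal. The following are equivalent:
\begin{enumerate}
\item every inclusion $\sh\varphi\cap\Lin^d\subseteq\sh\varphi$ is inner anodyne;
\item $I$ is a lattice;
\item $I$ is a distributive lattice.
\end{enumerate}
\end{proposition}
\begin{proof}
The type $I$ is a retract of $\Delta^2$, so it is Segal. Theorem~\ref{thm:tri} shows that (3) implies (1).

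Assume (1). The maximum function $\Lin^2\to I$ extends to $m:I^2\to I$. The map $(x,y)\mapsto(\max(x,y),x)$ from $\Lin^2$ to $\Delta^2$ extends to $I^2$ as well. By uniqueness of extensions into $I$, the components of this extension are $m(x,y)$ and $x$. So $x\le m(x,y)$, and likewise $y\le m(x,y)$. The same argument, applied to the shape $\sh{x\le z\wedge y\le z}$ and the map $(z,\max(x,y))$, gives $m(x,y)\le z$ on that shape. Thus $m$ is a join. Meets are obtained dually, which proves (2).

Assume (2). The two sides of the distributive law are maps $I^3\to I$ that agree on $\Lin^3$. They are equal by Theorem~\ref{thm:tri}, which proves (3).
\end{proof}

The remaining statements use that presheaves of spaces on a small category model homotopy type theory~\cite{Shu}. In each case the interval satisfies $0\ne1$ and the offending Segal type is a set.

\begin{proposition}[External]\label{prop:counter}
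\leavevmode
\begin{enumerate}
\item There is a model with a bounded poset $I$ in which no inner horn inclusion of dimension $n\ge3$ is inner anodyne.
\item There is a model with a bounded meet-semilattice $I$ in which $\Lin^2\subseteq I^2$ is not inner anodyne.
\item There is a model with a bounded distributive lattice $I$ in which
\[
\{(x,y)\mid x=0\vee y=0\}\subseteq\{(x,y)\mid x\sqcap y=0\}
\]
is not inner anodyne.
\end{enumerate}
\end{proposition}

The inclusions in (2) and (3) become identities in simplicial sets. So (2) shows that Theorem~\ref{thm:main} fails for general shapes over a semilattice. Part (3) shows that it would fail if lattice operations were allowed inside topes.

\begin{proof}
For (1), take covariant functors on the category of finite bounded posets with $0\ne1$. For (2), use finite bounded meet-semilattices with $0\ne1$. Morphisms preserve the stated structure, and $I(Q)=Q$ in both models. Write $Q[a]$ and $Q[a\ge b]$ for the results of freely adjoining one element or two ordered elements. Since $\Lambda^2_1$ consists of two copies of $I$ glued at a point, a set-valued functor $X$ is internally Segal exactly when
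\begin{equation}\label{eq:segal}
X(Q[a\ge b])\to X(Q[a])\times_{X(Q)}X(Q[b])
\end{equation}
is bijective for every $Q$. The two components of this map set $b=0$ and $a=1$, respectively.

(1) The poset $Q[a\ge b]$ consists of $Q$ and two new elements $0<b<a<1$, which are incomparable with the other elements of $Q$. For $X=I$, the map~\eqref{eq:segal} is given by
\[
q\mapsto(q,q),\qquad a\mapsto(a,1),\qquad b\mapsto(0,b).
\]
This is an order isomorphism, so every $\Delta^n$ is Segal.

Let $n\ge3$ and $\partial\Delta^n\defeq\bigcup_j\partial_j$. Its elements at $Q$ are the decreasing sequences $(x_0,\dots,x_{n+1})$ from $1$ to $0$ that have a repetition. A compatible pair of such sequences glues to a unique $x\in\Delta^n(Q[a\ge b])$. If $x$ involves neither $a$ nor $b$, it equals its restrictions and so has a repetition. Otherwise its $n+2\ge5$ entries all lie in $\{0,b,a,1\}$, and again it has a repetition. Thus $\partial\Delta^n$ is Segal.

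The functor $\Delta^n$ is corepresented by the total order $G=\{1>g_1>\dots>g_n>0\}$. An extension of $\Lambda^n_k\subseteq\partial\Delta^n$ to $\Delta^n$ would give an endomorphism of $\Delta^n$ that fixes all vertices. An element of $G$ is determined by its images under the maps $G\to\{0,1\}$, so this endomorphism would be the identity. But $(1,g_1,\dots,g_n,0)$ has no repetition, so the identity does not factor through $\partial\Delta^n$.

(2) Now $Q[a\ge b]$ is the product $Q\times\{b<a<1\}$ with all pairs $(0,-)$ identified. Its elements are $0$ together with $q$, $q\sqcap a$ and $q\sqcap b$ for $q\ne0$. There are similar descriptions of $Q[a]$ and $Q[b]$. For $X=I$, the map~\eqref{eq:segal} is given by
\[
0\mapsto(0,0),\qquad q\mapsto(q,q),\qquad q\sqcap a\mapsto(q\sqcap a,q),\qquad q\sqcap b\mapsto(0,q\sqcap b).
\]
This lists each compatible pair exactly once, so $I$ is Segal. By the Yoneda lemma, the maps $I^2\to I$ are $0$, $1$, $x$, $y$ and $x\sqcap y$. None of them extends the maximum function $\Lin^2\to I$.

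(3) Take presheaves on finite nonempty posets, with $I$ represented by $[1]$. Write $X\subseteq V$ for the inclusion in question. Then $X(Q)$ consists of the pairs of monotone maps $Q\to[1]$ of which at least one is constantly $0$. Compatible elements of $X$ on $Q\times\{0,1\}$ and $Q\times\{1,2\}$ glue uniquely to a pair of monotone maps on $Q\times[2]$. A component that vanishes on $Q\times\{1,2\}$ vanishes everywhere, by monotonicity. So $X$ is Segal.

The presheaf $V$ is represented by the poset $\{00,10,01\}$. A retraction of $V$ onto $X$ would fix these three points, and so would be the identity. But the identity does not belong to $X$, since neither of its coordinates vanishes.
\end{proof}

\section{Conclusions}

Over any bounded lattice, the Segal condition implies exactly the extension principles for Riehl--Shulman shapes that the theory of quasi-categories predicts. The proof separates into two parts. Filling simplices needs only one lattice operation, while passing from the simplices of a shape to the whole shape uses both.

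The internal results, namely Theorems~\ref{thm:tri} and~\ref{thm:horns} and Proposition~\ref{prop:sound}, use only constructions on sets and the closure properties of orthogonality. They should therefore be within reach of existing formalizations such as that of~\cite{dJKL}. We have not classified the inner anodyne inclusions for the larger language in which topes may mention $\sqcap$ and $\sqcup$. By Proposition~\ref{prop:counter}(3), the answer over a distributive lattice cannot depend on the simplicial nerve alone.

\end{document}
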